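\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cont{\mathfrak{c}}
\newcommand\Zar{\mathfrak{Z}}
\newcommand\Mar{\mathfrak{M}}
\newcommand\Pre{\mathfrak{P}}
\newcommand\Top{\mathcal{T}}
\newcommand\X{\mathscr{X}}
\newcommand\CL{\mathrm{cl}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Realizing the Zariski closure]{A short proof of the realization theorem\\ for the Zariski closure in abelian groups}
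\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikranjan and Shakhmatov proved that, given countably many subsets of an abelian group of size at most the continuum, some precompact metric group topology assigns to each of them its Zariski closure. They deduced that, in any abelian group, a set closed in all precompact Hausdorff group topologies is algebraic. Their proof rests on a structure theory of the Zariski topology. We prove both theorems without that theory, by combining one elementary approximation lemma for characters with the Baire category theorem. With Mycielski's theorem added, the same argument gives their later realization theorem for groups of size at most $2^{\cont}$.
\end{abstract}

\maketitle

All groups are abelian and are written additively. The symbols $\N$, $\Z$, $\Q$ and $\cont$ have their usual meaning, and finite sets count as countable. For an element $t$ of the circle group $\T=\mathbb{R}/\Z$, we let $\|t\|$ be its distance from $0$. A \emph{character} of a group is any homomorphism from it to $\T$. The subgroup generated by a set $F$ is $\langle F\rangle$. We write $\CL_{\Top}(X)$ for the closure of $X$ in a topology $\Top$, and reserve the bar $\overline{X}$ for closures in compact groups.

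\section{Introduction}

\subsection{Algebraic sets and group topologies}

The \emph{elementary algebraic} subsets of a group $G$ are the solution sets of equations $ny=a$, where $n\in\Z$ and $a\in G$. Intersections of finite unions of these sets are called \emph{algebraic} \cite{Mar}; they are the closed sets of the \emph{Zariski topology} $\Zar_G$. A Hausdorff group topology on $G$ is \emph{precompact} if it is induced by a monomorphism of $G$ into a compact Hausdorff group. The intersection of all Hausdorff group topologies on $G$ is denoted by $\Mar_G$, and the intersection of the precompact ones by $\Pre_G$.

The solution set of $ny=a$ is closed in any Hausdorff group topology $\Top$ on $G$. Hence
\begin{equation}\label{easy}
\CL_{\Top}(X)\subseteq\CL_{\Zar_G}(X)\quad\text{for all }X\subseteq G,
\end{equation}
and $\Zar_G\subseteq\Mar_G\subseteq\Pre_G$. Markov \cite{Mar} asked whether the first two topologies agree, also for non-commutative groups, and proved that they do in the countable case. He credited the abelian case to Perel'man; proofs can be found in \cite{DS_JGT,Sip}. Dikranjan and Shakhmatov \cite{DS_MZ} obtained the following stronger result. We keep their lettering for Theorems A--D.

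\begin{thma}
If $G$ is an abelian group, then $\Zar_G=\Mar_G=\Pre_G$.
\end{thma}

\begin{thmb}
The algebraic subsets of an abelian group are exactly the sets that are closed in all of its precompact Hausdorff group topologies.
\end{thmb}

\subsection{The realization theorem and potential density}

We say that $\Top$ \emph{realizes the Zariski closure} of $X$ if \eqref{easy} is an equality. The central result of \cite{DS_MZ}, from which Theorem A is derived there, reads as follows.

\begin{thmc}
Let $G$ be an abelian group. These statements are equivalent:
\begin{itemize}
\item[(i)] $|G|\le\cont$;
\item[(ii)] the Zariski closure of each subset of $G$ is realized by some precompact metric group topology;
\item[(iii)] whenever $\X$ is a countable family of subsets of $G$, a single precompact metric group topology realizes the Zariski closures of all members of $\X$.
\end{itemize}
\end{thmc}

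It settles, for groups of size at most $\cont$, Markov's problem of describing the \emph{potentially dense} sets, that is, the sets dense in at least one Hausdorff group topology.

\begin{thmd}
Suppose that $G$ is an abelian group, $|G|\le\cont$ and $X\subseteq G$. These statements are equivalent:
\begin{itemize}
\item[(i)] $X$ is potentially dense;
\item[(ii)] some precompact metric group topology on $G$ makes $X$ dense;
\item[(iii)] $X$ is $\Zar_G$-dense in $G$.
\end{itemize}
\end{thmd}

In a sequel \cite{DS_KW}, the same authors traded metrizability for a weaker bound on $|G|$.

\begin{thme}
If $\X$ is a countable family of subsets of an abelian group $G$ and $|G|\le 2^{\cont}$, then a single precompact Hausdorff group topology on $G$ realizes the Zariski closures of all members of $\X$.
\end{thme}

The purpose of this note is to give short, complete proofs of these theorems.

\subsection{Earlier proofs and the present one}

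The proof of Theorem C in \cite{DS_MZ} first computes the Zariski closure. By Bryant's theorem \cite{Bryant}, $\Zar_G$ is Noetherian, so every set has finitely many irreducible components. Each infinite component is shown to contain a dense translate of a so-called almost $n$-torsion set. A recursion based on \cite[Lemma 4.10]{DS_F} then maps these sets densely into the groups $\{z\in\T^\N:nz=0\}$; for earlier results of this kind see \cite{DT,TY}. Theorem A needs in addition an extension theorem for precompact topologies, proved by duality. The proof of Theorem E in \cite{DS_KW} starts from the same computation of the closure. We know of no earlier proof of Theorem C that avoids it.

Here the Zariski closure is never computed, and only its definition is used. Suppose that $x\in\CL_{\Zar_G}(X)$ and that a homomorphism $\pi:G\to\T^\N$ sends $x$ into an open set $V$. Lemma \ref{approx} shows that an arbitrarily small perturbation of $\pi$ sends a point of $X$ into $V$. So if $\pi(X)$ misses $V$, then $\pi$ lies on the boundary of the open set of those homomorphisms $f$ for which $f(X)$ meets $V$. Such a boundary is nowhere dense, and only countably many pairs $(X,V)$ matter, however large $\CL_{\Zar_G}(X)$ may be. Baire's theorem lets us avoid all these boundaries at once.

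Several ingredients are borrowed. The plan of embedding a countable subgroup in $\T^\N$ and then extending the embedding is that of \cite{DS_MZ}. Lemma \ref{countable} is known from \cite[Section 8]{DS_MZ}, and we prove it by a closing-off argument like that of \cite[Section 3]{DS_JGT}. Lemma \ref{extension} is a special case of \cite[Lemma 3.17]{DS_F}. Both are proved below in a few lines. Baire category in groups of homomorphisms was applied to almost $n$-torsion sets in \cite{DS_KW}, and discarding boundaries is the classical device behind the generic continuity of semicontinuous maps \cite{Fort}. Our contribution is Lemma \ref{approx} and its use in Proposition \ref{generic}, which together replace both the structure theory and the recursion.

\subsection{Plan of the paper}

Section \ref{background} lists the textbook facts we need. Section \ref{sec:approx} contains the approximation lemma, and Section \ref{sec:generic} the category argument. Theorems C and D are proved in Section \ref{sec:metric}, and Theorem A in Section \ref{sec:equality}. Section \ref{sec:large}, on which nothing else depends, treats Theorem E. We end with a question in Section \ref{sec:question}.

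\section{Background on basic open sets and divisible groups}
\label{background}

An equation $ny=a$ with $n=0$ defines $G$ or $\emptyset$, and one with $n<0$ can be multiplied by $-1$. Thus the sets
\begin{equation}\label{basic}
O=\{y\in G: n_1y\ne a_1,\ \dots,\ n_ky\ne a_k\}\qquad(k\ge0,\ n_j\ge1,\ a_j\in G)
\end{equation}
form a base of $\Zar_G$. We call them \emph{basic sets}.

Besides the decomposition of a finitely generated group into a finite group and a free group, we use two standard facts from algebra; see \cite[\S\S21--24]{Fuchs}.

\begin{fact}\label{injective}
A homomorphism from a subgroup of $G$ to a divisible group extends to $G$. In particular, characters of subgroups extend to $G$, and the characters of $G$ separate its points.
\end{fact}

\begin{fact}\label{divisible}
Every divisible group is a direct sum of copies of $\Q$ and of the groups $\Z(p^\infty)$, and every group $G$ embeds in a divisible group of size at most $\max\{|G|,\aleph_0\}$. Consequently, for an infinite cardinal $\kappa$:
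\begin{itemize}
\item[(a)] every group of size at most $2^\kappa$ embeds in the direct sum of $2^\kappa$ copies of $\Q\oplus\Q/\Z$;
\item[(b)] $\T^\kappa$ is isomorphic to this direct sum, since it is divisible and its torsion-free rank and all its $p$-ranks equal $2^\kappa$.
\end{itemize}
\end{fact}

For a group $H$ and a set $I$, we give $\Hom(H,\T^I)$ the topology of pointwise convergence. It is a closed subgroup of $(\T^I)^H$, hence compact, and it is metrizable when $H$ and $I$ are countable. We identify $f\in\Hom(H,\T^I)$ with the family $(f_i)_{i\in I}$ of its coordinate characters, so that $\Hom(H,\T^I)=\Hom(H,\T)^I$ as topological groups.

\section{Approximation of characters}
\label{sec:approx}

The next lemma says that if $y$ is Zariski close to $x$, then a slight change in a character makes it take at $y$ nearly the value it had at $x$.

\begin{lemma}\label{approx}
Let $G$ be a group, $x\in G$, $F$ a finite subset of $G$ and $\eps>0$. There is a $\Zar_G$-neighborhood $O$ of $x$ with the following property: for every $y\in O$ and every character $\chi$ of $G$, some character $\psi$ of $G$ satisfies
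\[
\|\psi(y)-\chi(x)\|<\eps\qquad\text{and}\qquad\|\psi(g)-\chi(g)\|<\eps\quad\text{for all }g\in F.
\]
\end{lemma}

\begin{proof}
Write $A=\langle F\rangle$ as $B\oplus\Z^r$ with $B$ finite. Let $k_1,\dots,k_r:A\to\Z$ be the coordinate homomorphisms, and put $|a|=\max_j|k_j(a)|$ for $a\in A$ (with $|a|=0$ if $r=0$). Fix a positive integer $N$ such that $1/N<\eps$ and $|g|/N<\eps$ for all $g\in F$. Only finitely many pairs $(m,a)\in\Z\times A$ satisfy $1\le m\le N$ and $|a|\le N$; call them \emph{small}. Then
\[
O=\{y\in G: my\ne a\text{ for every small pair }(m,a)\text{ such that }mx\ne a\}
\]
is a basic set containing $x$.

Fix $y\in O$ and $\chi$. By Fact \ref{injective}, it is enough to define $\psi$ on $A+\langle y\rangle$. If no positive multiple of $y$ lies in $A$, let $\psi=\chi$ on $A$ and $\psi(y)=\chi(x)$. Otherwise, let $m$ be the least positive integer with $my\in A$, and put $a=my$. A character $\varphi$ of $A$ and a point $t\in\T$ then define a character $\psi(g+ny)=\varphi(g)+nt$ of $A+\langle y\rangle$, provided that
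\begin{equation}\label{relation}
mt=\varphi(a).
\end{equation}
To choose $\varphi$ and $t$, note that for an integer $k$ with $|k|>N$, every element of $\T$ has the form $ks$ with $\|s\|\le1/N$.

\smallskip
{\sl Case 1: $(m,a)$ is small.} Since $y\in O$ and $my=a$, we have $mx=a$. Take $\varphi=\chi|_A$ and $t=\chi(x)$.

\smallskip
{\sl Case 2: $m>N$.} Choose $s$ with $\|s\|\le1/N$ and $ms=\chi(a)-m\chi(x)$. Take $\varphi=\chi|_A$ and $t=\chi(x)+s$.

\smallskip
{\sl Case 3: $|k_j(a)|>N$ for some $j$.} Choose $s$ with $\|s\|\le1/N$ and $k_j(a)s=m\chi(x)-\chi(a)$. Take $\varphi(g)=\chi(g)+k_j(g)s$ for $g\in A$, and $t=\chi(x)$.

\smallskip
In each case \eqref{relation} holds, $\|t-\chi(x)\|\le1/N<\eps$, and $\|\varphi(g)-\chi(g)\|\le|g|/N<\eps$ for all $g\in F$.
\end{proof}

\begin{remark}
The lemma is an approximation statement in the spirit of Kronecker's theorem. It is also related to the continuity of passing to annihilators in the Chabauty topology \cite{Cor}, because the graph of $\chi\mapsto\chi(x)$ is the annihilator of the cyclic subgroup of $G\times\Z$ generated by $(x,-1)$. We make no use of this connection.
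\end{remark}

\section{Generic homomorphisms of a countable subgroup}
\label{sec:generic}

In this section, $G$ is a group of arbitrary size and $\X$ is a countable family of subsets of $G$.

\begin{lemma}\label{countable}
There is a countable subgroup $H$ of $G$ such that $\CL_{\Zar_G}(X\cap H)=\CL_{\Zar_G}(X)$ for all $X\in\X$.
\end{lemma}

\begin{proof}
Say that the basic set \eqref{basic} is \emph{defined over} a subgroup if this subgroup contains $a_1,\dots,a_k$. Put $H_0=\{0\}$. Given a countable subgroup $H_l$, choose a point of $O\cap X$ whenever $O$ is defined over $H_l$, $X\in\X$ and $O\cap X\ne\emptyset$. These points together with $H_l$ generate a countable subgroup $H_{l+1}$. Let $H=\bigcup_lH_l$.

Suppose that an arbitrary basic set \eqref{basic} meets $X\in\X$. Deleting the inequalities with $a_j\notin H$ gives a basic set $O'\supseteq O$ defined over some $H_l$, so there is $y\in O'\cap X\cap H$. This $y$ also satisfies the deleted inequalities, as $n_jy\in H$. Thus $O$ meets $X\cap H$.
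\end{proof}

Observe that if $\{x\}\in\X$, then necessarily $x\in H$.

\begin{proposition}\label{generic}
Let $H$ be as in Lemma \ref{countable}, and let $K=\T^I$ with $I$ countably infinite. Every $h\in\Hom(H,K)$ outside a certain meager set has the following properties:
\begin{itemize}
\item[(a)] $h$ is a monomorphism;
\item[(b)] $\pi(\CL_{\Zar_G}(X))\subseteq\overline{h(X\cap H)}$ for every $X\in\X$ and every homomorphism $\pi:G\to K$ extending $h$.
\end{itemize}
In particular, such an $h$ exists, by the Baire category theorem.
\end{proposition}

\begin{proof}
For $g\in H\setminus\{0\}$, the closed set $Z_g=\{f\in\Hom(H,K):f(g)=0\}$ is nowhere dense. Indeed, a basic open subset of $\Hom(H,\T)^I$ restricts only finitely many coordinates $f_i$, and any other coordinate can be replaced by a character that does not vanish at $g$.

Fix a countable base $\mathscr{B}$ of $K$. For $X\in\X$ and $V\in\mathscr{B}$, the set
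\[
W(X,V)=\{f\in\Hom(H,K): f(X\cap H)\cap V\ne\emptyset\}
\]
is open, so its boundary is nowhere dense. The meager set to be discarded is the union of these boundaries and of the sets $Z_g$. Let $h$ lie outside it. Then (a) holds.

To check (b), let $\pi$ extend $h$, let $X\in\X$ and $x\in\CL_{\Zar_G}(X)$, and suppose that $\pi(x)\in V\in\mathscr{B}$. We claim that every neighborhood $U$ of $h$ meets $W(X,V)$. Choose a finite set $F\subseteq H$ and $\eps>0$ such that
\begin{itemize}
\item $U$ contains every $f$ with $\|f_i(g)-h_i(g)\|<\eps$ for all $g\in F$ and $i\in I$;
\item $V$ contains every $z$ with $\|z_i-\pi_i(x)\|<\eps$ for all $i\in I$.
\end{itemize}
Let $O$ be given by Lemma \ref{approx} for $x$, $F$ and $\eps$. As $x\in\CL_{\Zar_G}(X\cap H)$, there is $y\in O\cap X\cap H$. For each $i\in I$, Lemma \ref{approx} applied to this $y$ and to $\chi=\pi_i$ gives a character $\psi_i$. Then $f=(\psi_i|_H)_{i\in I}$ belongs to $U$, and $f(y)\in V$. This proves the claim.

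So $h$ lies in the closure of $W(X,V)$ but not on its boundary. Hence $h\in W(X,V)$, that is, $V$ meets $h(X\cap H)$. Since $V$ was any member of $\mathscr{B}$ containing $\pi(x)$, we get $\pi(x)\in\overline{h(X\cap H)}$.
\end{proof}

\section{Realization by a precompact metric group topology}
\label{sec:metric}

Item (b) of Proposition \ref{generic} holds for all extensions of $h$, so it remains to find one that is injective.

\begin{lemma}\label{extension}
Let $\kappa$ be an infinite cardinal, and let $H$ be a countable subgroup of a group $G$ with $|G|\le2^\kappa$. Every monomorphism $h:H\to\T^\kappa$ extends to a monomorphism $\pi:G\to\T^\kappa$.
\end{lemma}

\begin{proof}
Decompose $\T^\kappa$ as in Fact \ref{divisible}(b). The countable group $h(H)$ lies in the sum $D$ of countably many summands. Let $E$ be the sum of the remaining $2^\kappa$ summands, so that $\T^\kappa=D\oplus E$. By Fact \ref{injective}, $h$ extends to a homomorphism $f:G\to D$. By Fact \ref{divisible}(a) applied to $G/H$, there is a homomorphism $q:G\to E$ with kernel $H$. Then $\pi=f+q$ extends $h$, and $\ker\pi=\ker f\cap\ker q=\ker h=\{0\}$.
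\end{proof}

\begin{proof}[\bf Proof of Theorem C]
(i)~$\to$~(iii) Take $H$ from Lemma \ref{countable} and $h:H\to\T^\N$ from Proposition \ref{generic}. Extend $h$ to a monomorphism $\pi:G\to\T^\N$ by Lemma \ref{extension}. The topology $\Top$ induced on $G$ by $\pi$ is a precompact metric group topology. For $X\in\X$, Proposition \ref{generic}(b) gives
\[
\CL_{\Zar_G}(X)\subseteq\pi^{-1}\bigl(\overline{\pi(X)}\bigr)=\CL_{\Top}(X),
\]
and the opposite inclusion is \eqref{easy}.

(iii)~$\to$~(ii) Take a family with one member.

(ii)~$\to$~(i) By (ii), $G$ has a precompact metric group topology. Its completion is a compact metric space, and so has at most $\cont$ points.
\end{proof}

\begin{proof}[\bf Proof of Theorem D]
The inclusion \eqref{easy} gives (i)~$\to$~(iii), Theorem C gives (iii)~$\to$~(ii), and (ii)~$\to$~(i) holds by definition.
\end{proof}

\section{Coincidence of the three topologies}
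\label{sec:equality}

\begin{proof}[\bf Proof of Theorem A and Corollary B]
Let $X\subseteq G$ and $x\in\CL_{\Zar_G}(X)$. As $\Zar_G\subseteq\Mar_G\subseteq\Pre_G$, it suffices to find a precompact Hausdorff group topology $\Top$ on $G$ with $x\in\CL_{\Top}(X)$.

Apply Lemma \ref{countable} and Proposition \ref{generic} to $\X=\{X,\{x\}\}$. We get a subgroup $H$ containing $x$ and a monomorphism $h:H\to\T^\N$. By Fact \ref{injective}, $h$ extends to a homomorphism $\pi:G\to\T^\N$, and the characters of $G/H$ combine into a homomorphism $q:G\to\T^J$ with kernel $H$, for some set $J$. Then $\sigma=(\pi,q):G\to\T^\N\times\T^J$ is a monomorphism, so it induces a precompact Hausdorff group topology $\Top$ on $G$. By Proposition \ref{generic}(b),
\[
\sigma(x)=(\pi(x),0)\in\overline{h(X\cap H)}\times\{0\}=\overline{\sigma(X\cap H)}.
\]
Hence $x\in\CL_{\Top}(X)$.
\end{proof}

\section{Groups of size at most $2^{\cont}$}
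\label{sec:large}

To pass from $\T^\N$ to $\T^{\cont}$, we replace Baire's theorem with the following classical refinement.

\begin{fact}[Mycielski \cite{Myc}; see {\cite[Theorem 19.1]{Kec}}]\label{mycielski}
Let $P$ be a non-empty compact metrizable space without isolated points, and let $M_k\subseteq P^k$ be meager for each $k\ge1$. Then there is a set $C\subseteq P$ of size $\cont$ such that, for each $k$, no $k$-tuple of pairwise distinct points of $C$ belongs to $M_k$.
\end{fact}

\begin{proof}[\bf Proof of Theorem E]
We may assume that $G\ne\{0\}$ and that $\X$ contains $\{g\}$ for some $g\ne0$. Then the subgroup $H$ from Lemma \ref{countable} is non-zero. Put $K=\T^\N$. The compact metrizable space $P=\Hom(H,K)=\Hom(H,\T)^\N$ has no isolated points, since $H$ has at least two characters. Let $M_k\subseteq P^k=\Hom(H,K^k)$ be the meager set given by Proposition \ref{generic} for the group $K^k$, and take $C$ from Fact \ref{mycielski}.

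Define $h:H\to K^C$ by $h(a)=(f(a))_{f\in C}$. Each $f\in C$ lies outside $M_1$, so $h$ is a monomorphism. As $K^C\cong\T^{\cont}$, Lemma \ref{extension} extends $h$ to a monomorphism $\pi:G\to K^C$.

Let $X\in\X$, and let $p:K^C\to K^k$ be the projection onto any $k\ge1$ distinct coordinates. Then $p\circ h\notin M_k$ and $p\circ\pi$ extends $p\circ h$. Proposition \ref{generic}(b) yields $p(\pi(\CL_{\Zar_G}(X)))\subseteq\overline{p(\pi(X))}$. This holds for all such $p$, so $\pi(\CL_{\Zar_G}(X))\subseteq\overline{\pi(X)}$. In view of \eqref{easy}, the topology induced on $G$ by $\pi$ is as required.
\end{proof}

\section{A remaining question}
\label{sec:question}

Our argument makes a countable subset of $X$ dense in $\CL_{\Zar_G}(X)$. A separable Hausdorff space has at most $2^{\cont}$ points, so the argument cannot establish potential density in larger groups. In particular, it does not decide the following question from \cite{DS_HMP} when $|G|>2^{\cont}$.

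\begin{question}
Is every potentially dense subset of an abelian group $G$ dense in some precompact Hausdorff group topology on $G$?
\end{question}

\end{document}
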